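\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}[lmm]{Proposition}
\newtheorem{rmrk}[lmm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}^1(\T)}
\newcommand{\SL}{\mathrm{PSL}(2,\R)}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\err}{\mathrm{err}_\sigma}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Schwarzian Field Theory at High Temperatures:\\ the Sharp Local Limit and the Brownian Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

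\begin{document}
\maketitle

\begin{abstract}
Losev proved that at high temperature the Schwarzian measure on the circle converges weakly, on small scales, to the Schwarzian measure on the real line, and that on large scales it has at most three jumps. We find the sharp form of the first statement and the scaling limit behind the second.
At temperature $L=\sigma^2$ we determine the total variation distance to the real-line theory on windows $[-T,T]$ of all sizes. For fixed $T$ it is asymptotic to $6T/(\sqrt{2\pi e}\,L)$. It tends to zero if and only if $T=o(\log^2L)$ or, in the projective coordinate, if and only if $T=o(L)$.
Globally, the theory converges to the Brownian continuum random tree, and the best possible uniform error in a coupling is $2\log\log\sigma+O(1)$. We deduce the limit of the set of all representatives and the law of the three jumps.
\end{abstract}

\section{Introduction and main results}

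\subsection{Introduction}

Schwarzian Field Theory describes the boundary of Jackiw--Teitelboim gravity and the low-energy sector of the Sachdev--Ye--Kitaev model \cite{SW,MTV}. Bauerschmidt, Losev and Wildemann \cite{BLW}, following a plan of Belokurov and Shavgulidze \cite{BS}, constructed it as a finite measure on $\Diff/\SL$. Losev computed its correlation functions \cite{LosevCorr} and its large deviations at low temperature \cite{LosevLDP}.

The high-temperature regime was studied in \cite{Losev}. The main theorem there says that, in a fixed gauge and after rescaling, the field converges weakly in $C^1_{\mathrm{loc}}(\R)$ to the integral of the exponential of a two-sided Brownian motion. The proof is by moments and tightness, so it gives no rate and applies only to fixed windows. It is also shown in \cite{Losev} that, with high probability, every representative has at most three macroscopic jumps. The law of the jumps and the global scaling limit are not identified.

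In this work we answer these questions. We prove the local limit in total variation, with its exact rate and its exact range of validity. We also show that the global limit is Aldous' Brownian continuum random tree \cite{Aldous}, and find the optimal coupling error up to a bounded term. The three jumps are the three visits of the contour function to a branch point of this tree.

Our tool is a description of the measure as an excursion of Brownian motion in an exponential potential. The link with Liouville quantum mechanics is well known in physics \cite{BAK,MTV}, and the boundary weight in our formula is the Hartle--Hawking wave function of \cite{Yang}. Rigorous gluing formulae for Schwarzian measures appear in \cite{LosevCorr,GS}. We obtain the form that we need by combining an identity of Losev with theorems of Matsumoto and Yor \cite{MY1,MY2}. The appearance of the tree has a precedent for long Brownian bridges in hyperbolic space. Their radial part converges to the Brownian excursion, by Bougerol and Jeulin \cite{BJ}, and their range converges to the Brownian tree, by Chen and Miermont \cite{CM}.

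\subsubsection{Probabilistic setting}

Let $\T=\R/\Z$. The group $\SL$ of M\"obius maps of the circle acts on $\Diff$ by post-composition, and we call the elements of an orbit its \emph{representatives}. Throughout, $L=\sigma^2$ is the temperature and $\M_L$ is the Schwarzian measure of \cite{BLW} on $\Diff/\SL$. It is invariant under rotations of the argument, and its total mass is
\begin{equation}\label{eqZ}
\mathcal Z_L=(2\pi/L)^{3/2}e^{2\pi^2/L}.
\end{equation}
We sample $\phi$ from the probability measure $\mathcal Z_L^{-1}\M_L$. The reciprocal of the cross-ratio observable of \cite{LosevCorr} is
\begin{equation}\label{eqLambda}
\Lambda(s,t)=\frac{|\sin\pi(\phi(t)-\phi(s))|}{\pi\sqrt{\phi'(s)\phi'(t)}},\qquad s,t\in\T .
\end{equation}
It does not depend on the representative. Its version on the circle $\R/L\Z$ is $\lambda(s,t)=L\,\Lambda(s/L,t/L)$.

\subsection{Main results}

\subsubsection{Local structure}

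As in \cite{Losev}, let $\Phi$ be the representative with\footnote{The last condition is printed in \cite{Losev} as $\Phi'(1/2)=1/2$. This is a misprint, since that condition does not select exactly one representative in each orbit.}
$\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi(1/2)=1/2$, lifted to $\R$. We consider the rescaled field and its projective coordinate,
\[
F(t)=L\,\Phi(t/L)\quad(t\in\R),\qquad\qquad G(t)=\tfrac L\pi\tan\big(\pi\Phi(t/L)\big)\quad(|t|<L/2).
\]
Let $W$ be a standard two-sided Brownian motion. The \emph{Schwarzian measure on the real line} is the law of
\[
\Q(t)=\int_0^te^{W_s}\d s .
\]
We write $\TV_T(f,g)$ for the total variation distance, with values in $[0,1]$, between the laws of the restrictions of $f$ and $g$ to $[-T,T]$.

\begin{thr}\label{thrF}
Let $L\to\infty$, and let $T=T(L)$ be bounded away from $0$.
\begin{enumerate}
\item If $\limsup T/\log L<1/2$, then
\[
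\TV_T(F,\Q)\sim\frac{6}{\sqrt{2\pi e}}\cdot\frac TL .
\]
\item If $\liminf T/\log L\ge1/2$ and $T=o(\log^2L)$, then
\[
\log\TV_T(F,\Q)\sim-\frac{\log^2L}{2T}.
\]
\item If $T/\log^2L\to u\in[0,\infty]$, then
\[
\TV_T(F,\Q)\to1-\erf\big(1/\sqrt{2u}\big)^2 .
\]
\end{enumerate}
In particular, $\TV_T(F,\Q)\to0$ if and only if $T=o(\log^2L)$.
\end{thr}

\begin{rmrk}
In \cite{Losev} the field is $\beta\Phi(t/\beta)$ for a general $\beta$. With $\varkappa^2=\sigma^2/\beta$, this equals $\varkappa^{-2}F(\varkappa^2t)$, and $\varkappa^{-2}\Q(\varkappa^2t)$ has the law $\M^\infty_{\varkappa^2}$ of \cite{Losev}. So our results cover every $\beta$, after replacing $T$ by $\varkappa^2T$. Since $\M^\infty_{\varkappa^2}$ is weakly continuous in $\varkappa$, Theorem~\ref{thrF} implies \cite[Theorem~1]{Losev}.
\end{rmrk}

The threshold $\log^2L$ arises because $F$ takes values in a circle. In the projective coordinate the approximation holds on every window that is not macroscopic, and we can identify the first correction. Let
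\[
q_t(x)=\frac{x_+}{\sqrt{2\pi t^3}}\,e^{-x^2/2t}.
\]

\begin{thr}\label{thrG}
For $0<T<L/2$, the law of $G$ on $[-T,T]$ has a density $\rho_{L,T}(W)$ with respect to the law of $\Q$, given by \eqref{eqRho} below. Let $L\to\infty$, and let $T=T(L)$ be bounded away from $0$.
\begin{enumerate}
\item If $T=o(L)$, then
\[
\E\Big|\rho_{L,T}-1-\frac3{2L}\big(2T-(W_T-W_{-T})^2\big)\Big|=o\Big(\frac TL\Big),
\qquad \TV_T(G,\Q)\sim\frac{6}{\sqrt{2\pi e}}\cdot\frac TL .
\]
\item If $T/L\to u\in(0,1/2)$, then $\TV_T(G,\Q)\to\frac12\E|\rho_u-1|>0$, where
\[
\rho_u=2\sqrt{2\pi}\int_{\max_{[-u,u]}W}^\infty q_{1/2-u}(m-W_{-u})\,q_{1/2-u}(m-W_u)\d m .
\]
\end{enumerate}
In particular, $\TV_T(G,\Q)\to0$ if and only if $T=o(L)$.
\end{thr}

\subsubsection{Global structure}

Let $\ee$ be the normalised Brownian excursion. The Brownian continuum random tree is the quotient of $\T$ by the pseudo-metric
\[
d_\ee(s,t)=\ee(s)+\ee(t)-2\min_{[s,t]}\ee,\qquad 0\le s\le t\le1 .
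\]
We compare it with the $\SL$-invariant quantity
\[
D_\phi(s,t)=2\log\big(1+\sigma^2\Lambda(s,t)\big),\qquad s,t\in\T .
\]
To see its meaning, attach to each $t$ the horoball in the upper half-plane with base point $G(t)$ and Euclidean diameter $G'(t)$. Then $\lambda$ is the lambda length of Penner \cite{Penner}, and $D_\phi$ is within $2\log2$ of the hyperbolic distance between the corresponding horoballs. Put
\[
\err(\phi,\ee)=\sup_{s,t\in\T}\big|D_\phi(s,t)-\sigma\,d_\ee(s,t)\big| .
\]

\begin{thr}\label{thrTree}
As $\sigma\to\infty$, the function $\sigma^{-1}D_\phi$ converges in law to $d_\ee$ in $C(\T^2)$. More precisely:
\begin{enumerate}
\item For each $\sigma$ there is a coupling of $\phi$ and $\ee$ such that
\[
\lim_{K\to\infty}\limsup_{\sigma\to\infty}\P\big(|\err(\phi,\ee)-2\log\log\sigma|>K\big)=0 .
\]
\item No coupling does better. There is a constant $C$ such that, with probability tending to one, $\ee$ satisfies
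$\err(\psi,\ee)\ge2\log\log\sigma-C$ for every $\psi\in\Diff$.
\end{enumerate}
\end{thr}

We now describe the jumps. The \emph{class} of $c\in\T$ is the set $\{t:d_\ee(c,t)=0\}$. Almost surely every class has at most three points. Let $\mathcal R(\ee)$ be the set of probability measures on $\T$ that are carried by a single class. Let $\mathcal R(\phi)$ be the weak closure of the set of measures $\psi'(t)\d t$, where $\psi$ runs over all representatives of $\phi$. Both are closed subsets of the compact metrisable space of probability measures on $\T$.

\begin{thr}\label{thrJumps}
In the coupling of Theorem~\ref{thrTree}, the following holds as $\sigma\to\infty$.
\begin{enumerate}
\item The Hausdorff distance between $\mathcal R(\phi)$ and $\mathcal R(\ee)$ tends to $0$ in probability.
\item Fix $0<u_2<u_3<1$ and $p_1,p_2,p_3>0$ with sum $1$. Let $\psi$ be the representative with $\psi(0)=0$, $\psi(u_2)=p_1$, $\psi(u_3)=p_1+p_2$. Then $\psi'(t)\d t\to\sum_ip_i\delta_{t_i}$ in probability, where $\{t_1,t_2,t_3\}$ is a class and $(t_1,t_2,t_3)$ has density
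\begin{equation}\label{eqDensity}
\frac1{4\pi}\big[(t_2-t_1)(t_3-t_2)(1+t_1-t_3)\big]^{-3/2}\quad\text{on }(0,u_2)\times(u_2,u_3)\times(u_3,1).
\end{equation}
With probability tending to one, $\sup_t|\log\psi'(t)+\sigma d_\ee(t_1,t)|\le C\log\sigma$, where $C=C(p_1,p_2)$.
\item With probability tending to one, $\sup_t|\log\Phi'(t)+\sigma\ee(t)|\le C\log\sigma$. In particular, $-\sigma^{-1}\log\Phi'$ converges in law to $\ee$ in $C[0,1]$.
\end{enumerate}
\end{thr}

A fixed time is almost surely alone in its class. Hence part 1 implies the bound of three jumps in \cite[Theorem~2]{Losev}, and part 2 with suitable weights implies \cite[Theorem~3]{Losev}. The expression \eqref{eqDensity} is the intensity of triangles in Aldous' random triangulation of the circle \cite{AldousTri}.

\subsection{The Liouville excursion}

All the results above are derived from the law of the process
\[
X_t=2\log\lambda(0,t),\qquad 0<t<L .
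\]
For $t>0$ and $x,y\in\R$ define
\begin{equation}\label{eqPsi}
g_t(y)=\frac{e^{(4\pi^2-y^2)/2t}}{(2\pi)^{3/2}\,t^{1/2}}\sin\frac{2\pi y}t,\qquad
\Psi_t(x)=\int_0^\infty g_t'(y)\exp\big(-4e^{-x/2}\cosh\tfrac y2\big)\d y,
\end{equation}
and put
\[
N^0_t=\frac1{2\sqrt{2\pi t^3}},\qquad N_t=e^{2\pi^2/t}N_t^0 .
\]
Let $\mathbf W_{[a,b]}$ be the $\sigma$-finite measure on $C[a,b]$ under which $w_a$ is distributed according to Lebesgue measure and $w-w_a$ is an independent standard Brownian motion.

\begin{thr}\label{thrLiouville}
We have $\Psi_t\ge0$ and $\int_\R\Psi_s\Psi_t=N_{s+t}$ for $s,t>0$. For $0<a\le b<L$, the law of $X$ on $[a,b]$ has density
\begin{equation}\label{eqLiouville}
\frac1{N_L}\,\Psi_a(w_a)\,\exp\Big(-2\int_a^be^{-w_t}\d t\Big)\,\Psi_{L-b}(w_b)
\end{equation}
with respect to $\mathbf W_{[a,b]}$.
\end{thr}

\subsection{Ideas of the proofs}

Formula \eqref{eqLiouville} is the formula for the Brownian excursion of duration $L$, with the hard wall at $0$ replaced by the potential $2e^{-x}$ and with $q_t$ replaced by $\Psi_t$.

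\emph{Local structure.} If we root $X$ at the antipode of the origin, then $\log G'$ is an increment of $-X$. This gives the density $\rho_{L,T}$. Up to a small error it is the autocorrelation of $\Psi_{L/2-T}$, so its expansion follows from convergence of the rescaled $\Psi_t$ in the Sobolev space $H^1$. We pass from $G$ to $F$ by Girsanov's theorem.

\emph{Global structure.} The process $X$ can be coupled to agree exactly with a Brownian excursion outside a bounded neighbourhood of the root. Then $D_\phi-\sigma d_\ee$ is the error in Laplace's method for $\int e^{-X}$, which is at most $2\log\log\sigma+O(1)$. For the converse, the excursion is nearly constant on some interval of length $c\log L$, whereas $\lambda$ cannot be small on a long interval for any diffeomorphism.

\subsection{Organisation of the paper and notations}

Section~\ref{secPrelim} collects the results that we quote. In Section~\ref{secLiouville} we prove Theorem~\ref{thrLiouville} and compare $X$ with the Brownian excursion. Theorems~\ref{thrF} and~\ref{thrG} are proved in Section~\ref{secLocal}, and Theorems~\ref{thrTree} and~\ref{thrJumps} in Section~\ref{secGlobal}.

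The positive constants $c,C$ may change from line to line, and they do not depend on $L$ or $T$. We write $\|\cdot\|$ for the norm of $L^2(\R)$. ``With high probability'' means with probability tending to one as $L\to\infty$.

\section{Schwarzian measure and Brownian functionals}\label{secPrelim}

\subsection{Observables}

\begin{lmm}\label{lmmAlg}
The following holds for every $\phi\in\Diff$.
\begin{enumerate}
\item For $0<s<t<L$ we have $\lambda(s,t)=e^{(X_s+X_t)/2}\int_s^te^{-X_u}\d u$.
\item For $|s|,|t|<L/2$ we have
\[
G'(t)=\frac{\lambda(-L/2,0)^2}{\lambda(-L/2,t)^2},\qquad \lambda(s,t)=\frac{|G(t)-G(s)|}{\sqrt{G'(s)G'(t)}} .
\]
\item If $\psi$ is a representative and $\psi(b)-\psi(a)=p$, then for all $t\in\T$,
\begin{equation}\label{eqTwoPoint}
\Big|\pi^2\psi'(t)\big[\psi'(a)\Lambda(a,t)^2+\psi'(b)\Lambda(b,t)^2\big]-1\Big|\le|\cos\pi p| .
\end{equation}
\end{enumerate}
\end{lmm}

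\begin{proof}
For 1, take a representative with $\phi(0)=0$. Then $e^{-X_u}$ is the derivative of $-\pi L^{-1}\phi'(0)\cot(\pi\phi(u/L))$, and we use the formula for a difference of cotangents. Part 2 follows in the same way from $G'(t)=\Phi'(t/L)/\cos^2(\pi\Phi(t/L))$ and $\Phi(-1/2)=-1/2$. Part 3 follows from \eqref{eqLambda} and the identity $\sin^2x+\sin^2(x-\pi p)=1-\cos(\pi p)\cos(2x-\pi p)$.
\end{proof}

Apart from \eqref{eqZ} and rotation invariance, the only property of $\M_L$ that we need is the following. Put
\[
\widehat X_t=2\log\Q(t)-W_t,\qquad H_t(y)=\int_0^\infty\cos(yk)\,e^{-tk^2/2}\sinh(2\pi k)\,2k\d k .
\]

\begin{prp}[Losev]\label{prpLosev}
For $0<b<L$ and every bounded measurable functional $\Gamma$ of a path on $(0,b]$,
\[
\int\Gamma(X)\d\M_L=\E\big[\Gamma(\widehat X)\,H_{L-b}(W_b)\big].
\]
\end{prp}

For bounded continuous functions of finitely many values $e^{-X_{t_j}/2}$, this is \cite[Section~5.1, Lemma~34]{Losev} after Brownian scaling. The general case follows by a monotone class argument. The observables involved are non-interlaced, so the identity is a consequence of the correlation functions computed in \cite{LosevCorr}.

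\subsection{Exponential functionals}

Let $B$ be a standard Brownian motion, $A_t=\int_0^te^{2B_s}\d s$ and $Z_t=e^{-B_t}A_t$. Let $K_0(r)=\int_0^\infty e^{-r\cosh v}\d v$ and
\[
\theta(r,t)=\frac{r\,e^{\pi^2/2t}}{\sqrt{2\pi^3t}}\int_0^\infty e^{-v^2/2t}e^{-r\cosh v}\sinh v\,\sin\frac{\pi v}t\d v .
\]

\begin{prp}[Yor \cite{Yor}; Matsumoto--Yor \cite{MY1,MY2}; see also \cite{MYsurvey}]\label{prpMY}
\leavevmode
\begin{enumerate}
\item $\P(A_t\in\d u,\,B_t\in\d v)=\exp\big(-\frac{1+e^{2v}}{2u}\big)\,\theta(e^v/u,t)\,\frac{\d u}u\d v$.
\item The process $(\log Z_t)_{t>0}$ is a diffusion with generator $\frac12\partial_y^2+\big(\partial_y\log K_0(e^{-y})\big)\partial_y$.
\item Given $(Z_s)_{s\le t}$, the variable $B_t$ has density $e^{-\cosh(v)/Z_t}/\big(2K_0(1/Z_t)\big)$.
\end{enumerate}
\end{prp}

\subsection{Brownian excursion}

Let $Y_t=\sqrt L\,\ee(t/L)$ be the excursion of duration $L$. Define $d_Y$ in the same way as $d_\ee$, so that $d_Y(Ls,Lt)=\sigma d_\ee(s,t)$. We use the following classical facts \cite{RY,LeGall}. The law of $Y$ on $[a,b]$ has density
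\begin{equation}\label{eqExc}
\frac1{N^0_L}\,q_a(w_a)\,\mathbf 1\{\min w>0\}\,q_{L-b}(w_b)
\end{equation}
with respect to $\mathbf W_{[a,b]}$, and $\int q_sq_t=N^0_{s+t}$. The process $Y$ has the law of the norm of a three-dimensional Brownian bridge. It also has the law of a one-dimensional bridge shifted cyclically so as to start from its minimum \cite{Vervaat}. Finally, $d=d_\ee$ satisfies the four-point condition
\begin{equation}\label{eqFour}
d(a,b)+d(c,t)\le\max\{d(a,t)+d(b,c),\ d(b,t)+d(a,c)\}.
\end{equation}

\section{Proofs for the Liouville excursion}\label{secLiouville}

Put $r=r(x)=4e^{-x/2}$ and
\[
h(x)=2K_0(r)=\int_0^\infty e^{-r\cosh(y/2)}\d y .
\]
The function $h$ is positive and increasing. Bessel's equation and the asymptotics of $K_0$ give
\begin{equation}\label{eqh}
h''=4e^{-x}h,\qquad h(x)\le C\log(1+e^x).
\end{equation}

\subsection{Proof of Theorem~\ref{thrLiouville}}

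Take $B_s=W_{4s}/2$, so that $1/Z_{t/4}=r(\widehat X_t)$. Substituting $y=2v$ and integrating by parts gives $\Psi_t(x)=\frac14\theta(r,t/4)$. In particular $\Psi_t\ge0$. Proposition~\ref{prpMY} now says the following.
\begin{enumerate}
\item[(a)] $\widehat X_t$ has density $2h\Psi_t$.
\item[(b)] $\widehat X$ is a diffusion with generator $\frac12\partial_x^2+(h'/h)\partial_x$.
\item[(c)] Given $(\widehat X_s)_{s\le t}$, the variable $W_t$ has density $e^{-r(\widehat X_t)\cosh(y/2)}/\big(2h(\widehat X_t)\big)$.
\end{enumerate}
By \eqref{eqh}, if $w$ is a Brownian motion then $h(w_t)\exp(-2\int_a^te^{-w})$ is a martingale. By Girsanov's theorem and uniqueness in law, weighting by this martingale produces the diffusion in (b). Together with (a), this shows that the law of $\widehat X$ on $[a,b]$ has density
\begin{equation}\label{eqHat}
2\,\Psi_a(w_a)\exp\Big(-2\int_a^be^{-w_t}\d t\Big)h(w_b)
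\end{equation}
with respect to $\mathbf W_{[a,b]}$.

Next, a Gaussian integral gives
\[
\int_0^\infty\sin(yk)\sinh(2\pi k)e^{-tk^2/2}\d k=\operatorname{Im}\sqrt{\frac\pi{2t}}\,e^{-(y-2\pi i)^2/2t}=2\pi^2g_t(y).
\]
Differentiating in $y$, we get $H_t=4\pi^2g_t'$. This function is even, so (c) and \eqref{eqPsi} give
\[
\E\big[H_{L-b}(W_b)\,\big|\,(\widehat X_s)_{s\le b}\big]=4\pi^2\,\frac{\Psi_{L-b}(\widehat X_b)}{h(\widehat X_b)} .
\]
Since $\mathcal Z_L=8\pi^2N_L$, Proposition~\ref{prpLosev} and \eqref{eqHat} yield \eqref{eqLiouville}. Taking $a=b=s$ and $L=s+t$ gives $\int\Psi_s\Psi_t=N_{s+t}$. \qed

\subsection{Comparison with the Brownian excursion}

Put $\chi_t(y)=t\,\Psi_t(\sqrt t\,y)$ and $q=q_1$.

\begin{lmm}\label{lmmPsi}
For $t\ge1$ we have $\Psi_t\le Ct^{-3/2}h$. As $t\to\infty$, we have $\chi_t\to q$ in $H^1(\R)$, and hence also uniformly.
\end{lmm}

\begin{proof}
For $t\ge1$ we have $|g_t'|\le Ct^{-3/2}$, which gives the first claim.

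Let $\mathsf E$ be a standard exponential variable, and let $\gamma(z)=e^{-z/2}\exp(-2e^{-z/2})$ be the density of $\zeta=-2\log(\mathsf E/2)$. Put $\upsilon(z)=2\arccosh\max\{1,e^{z/2}/2\}$. For $y>0$ we have
\[
e^{-r(x)\cosh(y/2)}=\P\big(\mathsf E>r(x)\cosh(y/2)\big)=\P\big(\upsilon(x-\zeta)>y\big).
\]
Since $g_t(0)=0$, it follows that $\Psi_t=\gamma*(g_t\circ\upsilon)$.

Let $g_t^+(z)=g_t(z_+)$. The function $\upsilon(z)-z_+$ is bounded, vanishes for $z\le0$, and is $O(e^{-z})$ as $z\to\infty$. Hence $\|g_t\circ\upsilon-g_t^+\|\le Ct^{-3/2}$. Both $\gamma$ and $\gamma'$ are integrable, so Young's inequality gives
\[
\Psi_t=\gamma*g_t^++R_t,\qquad \|R_t\|+\|R_t'\|\le Ct^{-3/2}.
\]
After the rescaling that defines $\chi_t$, the remainder has $H^1$ norm at most $Ct^{5/4}\cdot t^{-3/2}\to0$. The main term becomes the convolution of the approximate identity $\sqrt t\,\gamma(\sqrt t\,\cdot)$ with
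\[
t\,g_t^+(\sqrt t\,y)=\frac{e^{2\pi^2/t}}{\sqrt{2\pi}}\,e^{-y^2/2}\,\frac{\sin(2\pi y_+/\sqrt t)}{2\pi/\sqrt t}.
\]
By dominated convergence, this function tends to $q$ in $H^1$.
\end{proof}

\begin{prp}\label{prpCompare}
If $A\to\infty$ and $L>2A$, then the total variation distance between the laws of $X$ and $Y$ on $[A,L-A]$ tends to $0$.
\end{prp}

\begin{proof}
By \eqref{eqLiouville} and \eqref{eqExc}, the distance equals $\E(1-U)_+$, where
\[
U=e^{-2\pi^2/L}\,\frac{\chi_A}{q}\Big(\frac{Y_A}{\sqrt A}\Big)\,\frac{\chi_A}{q}\Big(\frac{Y_{L-A}}{\sqrt A}\Big)\exp\Big(-2\int_A^{L-A}e^{-Y_t}\d t\Big).
\]
The variable $Y_t$ is the norm of a centred Gaussian vector in $\R^3$ with covariance $t(L-t)/L$ times the identity. So $Y_A/\sqrt A$ and $Y_{L-A}/\sqrt A$ are tight in $(0,\infty)$, and by Lemma~\ref{lmmPsi} both ratios tend to $1$ in probability. Moreover $\E e^{-Y_t}\le C\min\{t,L-t\}^{-3/2}$, so the integral has expectation at most $CA^{-1/2}$. Thus $U\to1$ in probability.
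\end{proof}

\section{Local structure proofs}\label{secLocal}

\subsection{Proof of Theorem~\ref{thrG}}

By rotation invariance and Lemma~\ref{lmmAlg}, the process $\log G'(t)$ has the same law as $X_{L/2}-X_{L/2+t}$. Put $\tau=L/2-T$. Under $\mathbf W_{[\tau,L-\tau]}$ we can write $w_{L/2+t}=m-W_t$, where $m$ is distributed according to Lebesgue measure and is independent of $W$. Theorem~\ref{thrLiouville} therefore gives
\begin{equation}\label{eqRho}
\rho_{L,T}=\frac1{N_L}\int_\R\Psi_\tau(m-W_{-T})\,\Psi_\tau(m-W_T)\exp\Big(-2e^{-m}\int_{-T}^Te^{W_t}\d t\Big)\d m .
\end{equation}

\medskip\noindent\textbf{Part 1.} Here $\tau\sim L/2$. Let $\rho^0$ be the right-hand side of \eqref{eqRho} without the last exponential factor, and let $M=\max_{[-T,T]}|W|$. By Lemma~\ref{lmmPsi} and \eqref{eqh},
\[
0\le\rho^0-\rho_{L,T}\le CL^{-3/2}\int_\R h(m+M)^2\min\{1,4Te^{M-m}\}\d m\le CL^{-3/2}\big(1+M+\log(1+T)\big)^3 .
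\]
Hence $\E|\rho^0-\rho_{L,T}|\le CL^{-3/2}(1+T^{3/2})=o(T/L)$.

Write $W_T-W_{-T}=\sqrt{2T}\,\xi$, where $\xi$ is standard Gaussian, and put $\eta=\sqrt{2T/\tau}\,\xi$. Since $\|\Psi_\tau\|^2=N_{2\tau}$, polarisation gives
\begin{equation}\label{eqPolar}
\rho^0=\frac{N_{L-2T}}{N_L}\Big(1-\frac{\|\chi_\tau(\cdot+\eta)-\chi_\tau\|^2}{2\|\chi_\tau\|^2}\Big).
\end{equation}
The prefactor equals $1+(3+o(1))T/L$. The quotient $\|\chi_\tau(\cdot+\eta)-\chi_\tau\|/|\eta|$ is at most $\|\chi_\tau'\|$, and it differs from the same quotient for $q$ by at most $\|\chi_\tau'-q'\|$. By Lemma~\ref{lmmPsi} it is therefore bounded, and for each fixed $\xi\neq0$ it tends to $\|q'\|$. We have $\|q'\|^2=\frac32\|q\|^2$ and $\eta^2\sim4T\xi^2/L$. Dominated convergence in \eqref{eqPolar} now gives
\[
\E\Big|\rho^0-1-\frac{3T}L(1-\xi^2)\Big|=o\Big(\frac TL\Big).
\]
This is the required expansion. The asymptotics of $\TV_T(G,\Q)=\frac12\E|\rho_{L,T}-1|$ follow from $\frac12\E|1-\xi^2|=2/\sqrt{2\pi e}$.

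\medskip\noindent\textbf{Part 2.} Since $\tau\to\infty$, Proposition~\ref{prpCompare} allows us to replace $X$ by $Y$ at the cost of $o(1)$. Repeat the derivation of \eqref{eqRho} with \eqref{eqExc} in place of \eqref{eqLiouville}. After Brownian scaling this gives $\TV_T(G,\Q)=\frac12\E|\rho_{T/L}-1|+o(1)$.

The map $u\mapsto\rho_u$ is almost surely continuous and $\E\rho_u=1$, so it is continuous in $L^1$ by Scheff\'e's lemma. Also, $\rho_u<1/2$ when $W_{\pm u}$ are bounded and $\max W$ is large enough. Hence the limit is positive. The last assertion of the theorem follows because $\TV_T$ is nondecreasing in $T$. \qed

\subsection{Proof of Theorem~\ref{thrF}}

By monotonicity in $T$, we may assume $T=O(\log^2L)$. It also suffices to prove part 3 for $0<u<\infty$.

Let $\mathsf A(x)=\frac L\pi\arctan(\pi x/L)$, so that $F=\mathsf A\circ G$ on $[-T,T]$. Put $\eps=\TV_T(\mathsf A\circ\Q,\Q)$. As $\mathsf A$ is injective, $\TV_T(F,\mathsf A\circ\Q)=\TV_T(G,\Q)$. Therefore
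\begin{equation}\label{eqTriangle}
\big|\TV_T(F,\Q)-\TV_T(G,\Q)\big|\le\eps .
\end{equation}
On the other hand, $|F|<L/2$ on $[-T,T]$, and $-\Q(-\,\cdot)$ on $[0,T]$ is an independent copy of $\Q$. Hence
\begin{equation}\label{eqLower}
\TV_T(F,\Q)\ge1-\P\big(\Q(T)<L/2\big)^2 .
\end{equation}

\medskip\noindent\textbf{Step 1. Bounds on $\eps$.} The function $\mathsf A$ is odd. So $\eps\le1-(1-\eps_+)^2$, where $\eps_+$ is the same distance on $[0,T]$. For $t\ge0$,
\[
\log(\mathsf A\circ\Q)'(t)=W_t-\int_0^tb_s\d s,\qquad b_s=\frac{2\pi^2\Q(s)e^{W_s}}{L^2+\pi^2\Q(s)^2}.
\]
With $M_T=\max_{[0,T]}W$ we have
\begin{equation}\label{eqV}
V:=\Big(\int_0^Tb_s^2\d s\Big)^{1/2}\le2\pi^2L^{-2}T^{3/2}e^{2M_T}.
\end{equation}
Fix $\eta\in(0,1]$. Let $S$ be the minimum of $T$ and the first time at which $\int_0^tb_s^2\d s=\eta^2$. Put $I=\int_0^Sb_s\d W_s$, whose quadratic variation is $\langle I\rangle=\min\{\eta,V\}^2$. Under the measure $e^{I-\langle I\rangle/2}\,\P$, the process $W_t-\int_0^{t\wedge S}b_s\d s$ is a Brownian motion. By the Burkholder--Davis--Gundy inequality,
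\begin{equation}\label{eqGirsanov}
\eps_+\le\P(S<T)+\E\big(1-e^{I-\langle I\rangle/2}\big)_+\le\P(V>\eta)+C\,\E\min\{\eta,V\}.
\end{equation}
Take $\eta=1$, and use \eqref{eqV} and $\E e^{2pM_T}\le2e^{2p^2T}$. For every $p\in(0,1]$ we obtain
\begin{equation}\label{eqMoment}
\eps\le C\,\E V^p\le C\,T^{3p/2}L^{-2p}e^{2p^2T}.
\end{equation}

\medskip\noindent\textbf{Step 2. The three regimes.} In part 1, \eqref{eqMoment} with $p=1$ gives $\eps=o(T/L)$. The claim follows from \eqref{eqTriangle} and Theorem~\ref{thrG}.

In part 2, take $p=\min\{1,\log L/(2T)\}$, so that $p\sim\log L/(2T)$. Then \eqref{eqMoment} gives
\[
\log\eps\le-(1+o(1))\frac{\log^2L}{2T}.
\]
The same bound holds for $\log\TV_T(G,\Q)$, which is asymptotic to $-\log L$. By \eqref{eqTriangle} this proves the upper bound. For the lower bound, note that $\Q(T)\ge L$ if $W$ reaches $1+\log L$ before time $T-1$ and then stays above $\log L$ for a unit of time. So, by \eqref{eqLower},
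\[
\TV_T(F,\Q)\ge c\,\P(M_{T-1}\ge1+\log L)=\exp\Big(-(1+o(1))\frac{\log^2L}{2T}\Big).
\]

In part 3, Brownian scaling and Laplace's method show that both $M_T/\log L$ and $\log\Q(T)/\log L$ converge in law to $M_u$. By \eqref{eqLower}, $\liminf\TV_T(F,\Q)\ge1-\P(M_u<1)^2$. By \eqref{eqV} and \eqref{eqGirsanov}, $\limsup\eps_+\le\P(M_u\ge1)+C\eta$ for every $\eta\in(0,1]$. Since $\TV_T(G,\Q)\to0$, inequality \eqref{eqTriangle} gives the matching upper bound. Finally, $\P(M_u<1)=\erf(1/\sqrt{2u})$. \qed

\section{Global structure proofs}\label{secGlobal}

\subsection{Brownian estimates}

For a continuous function $w$ and $s<t$, put
\[
J_w(s,t)=\int_s^t\exp\big(-w_u+\min_{[s,t]}w\big)\d u .
\]
Note that $J_w(s,t)\le J_w(s,v)+J_w(v,t)$ for $s<v<t$.

\begin{lmm}\label{lmmBrown}
There are $c,C>0$ such that, with high probability:
\begin{enumerate}
\item the oscillation of $Y$ is less than $1$ on every interval of length at most $c/\log L$;
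\item $J_Y(s,t)\le C\log L$ for all $0\le s<t\le L$;
\item the oscillation of $Y$ is at most $1$ on some interval of length $c\log L$.
\end{enumerate}
\end{lmm}

\begin{proof}
We first prove the three claims for $W$ on $[0,L/2]$, with $1/3$ in place of $1$ in claim 1. Put $\ell=c/\log L$.

The probability that the oscillation on a given interval of length $2\ell$ is at least $1/3$ is at most $4L^{-1/(144c)}$. For small $c$, claim 1 follows by a union bound.

For $j\in\ell\Z\cap[0,L/2]$, let $\pi_j$ be the first time after $j$ at which $W=W_j-1$, and let $I_j=\int_j^{\pi_j}e^{-(W_u-W_j)}\d u$. The Green function of Brownian motion killed at $-1$ is at most $2(y+1)$ at the point $y$. So, from any starting point, the expected integral of $e^{-W}$ up to the killing time is at most $\int_{-1}^\infty2(y+1)e^{-y}\d y=2e$. Khas'minskii's lemma gives $\E e^{I_j/4e}\le2$. Hence $\max_jI_j\le C\log L$ with high probability.

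Now let $v$ be a minimum point of $W$ on $[s,t]$, and let $j$ be the first grid point with $j\ge v$. If $j<t$, then $W_v\le W_j<W_v+1$ by claim 1. So $\pi_j>t$, and $J_W(v,t)\le\ell+I_j$. If $j\ge t$, then $J_W(v,t)\le\ell$. By time reversal the same bound holds for $J_W(s,v)$, which proves claim 2.

On a given interval of length $n\ge1$, the oscillation is at most $1$ with probability at least $e^{-Cn}$. For $n=(\log L)/(2C)$ this is $L^{-1/2}$. There are $\lfloor L/2n\rfloor$ disjoint intervals of this length, so claim 3 follows by independence.

The law of the first half of a Brownian bridge of duration $L$ has density at most $\sqrt2$ with respect to Wiener measure. So the claims hold on the first half of the bridge and, by time reversal, on the second. By Vervaat's theorem, $Y$ is a concatenation of at most three pieces of these halves, up to an additive constant. Claims 1 and 2 for $Y$ follow by subadditivity. Claim 3 follows with half the length, since the cyclic shift cuts the interval at most once.
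\end{proof}

\subsection{Proof of Theorem~\ref{thrTree}}

Note that $\log\log L=\log\log\sigma+\log2$. We start with part 2, which rests on a deterministic inequality.

\begin{lmm}\label{lmmSpread}
For every $\phi\in\Diff$ and every closed arc $I\subset\T$, we have $\max_{I\times I}\Lambda\ge|I|/2\pi$.
\end{lmm}

\begin{proof}
Let the maximum $\Lambda_*$ be attained at $(a,b)$. Choose a representative with $\psi(b)-\psi(a)=1/2$ and $\psi'(a)=\psi'(b)$. By \eqref{eqLambda}, these derivatives equal $1/(\pi\Lambda_*)$. Then \eqref{eqTwoPoint} gives $\psi'\ge1/(2\pi\Lambda_*)$ on $I$, while $\int_I\psi'\le1$.
\end{proof}

\noindent\textbf{Part 2.} By claim 3 of Lemma~\ref{lmmBrown}, with high probability there is an arc $I\subset\T$ of length $cL^{-1}\log L$ such that $\sigma d_\ee\le2$ on $I\times I$. By Lemma~\ref{lmmSpread}, every $\psi\in\Diff$ satisfies $\max_{I\times I}D_\psi\ge2\log\big(\frac c{2\pi}\log L\big)$. This proves part 2, and with it the lower bound in part 1.

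\medskip\noindent\textbf{Part 1.} We work on $\R/L\Z$ and write $D=2\log(1+\lambda)$, so that $\err=\sup|D-d_Y|$.

\medskip\noindent\textbf{Step 1. The coupling.} We use Goldstein's maximal coupling theorem \cite{Goldstein}; see also \cite[Chapter~4]{Thorisson}. It says that two random sequences in a Polish space can be coupled so that, simultaneously for all $n$, the probability that they differ at some index $j\ge n$ equals the total variation distance between the laws of their tails from index $n$.

Apply this to the restrictions of $X$ and of $Y$ to the sets $\{t:j\le\min(t,L-t)\le j+1\}$, $j\ge1$. Extend the result to a coupling of $\phi$ and $\ee$ using regular conditional laws. For an integer $A\ge1$, let $\Omega_A$ be the event that $X=Y$ on $[A,L-A]$. By Proposition~\ref{prpCompare},
\begin{equation}\label{eqOmega}
\lim_{A\to\infty}\liminf_{L\to\infty}\P(\Omega_A)=1 .
\end{equation}

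\medskip\noindent\textbf{Step 2. Away from the root.} Assume that $\Omega_A$ and the conclusions of Lemma~\ref{lmmBrown} hold, and let $A\le s<t\le L-A$. By Lemma~\ref{lmmAlg},
\[
\lambda(s,t)=e^{d_Y(s,t)/2}J_Y(s,t).
\]
Therefore $D(s,t)\le d_Y(s,t)+2\log(1+C\log L)$.

If $d_Y(s,t)\ge2$, then the oscillation of $Y$ on $[s,t]$ is at least $1$, and so $t-s>c/\log L$. Hence $[s,t]$ contains an interval of length $c/\log L$ that contains a minimum point. This gives $J_Y(s,t)\ge c/(e\log L)$, and thus $D(s,t)\ge d_Y(s,t)-2\log\log L-C$. If $d_Y(s,t)<2$, the same inequality holds because $D\ge0$. Altogether,
\begin{equation}\label{eqBulk}
\sup_{[A,L-A]^2}|D-d_Y|\le2\log\log L+C .
\end{equation}

\medskip\noindent\textbf{Step 3. Near the root.} Fix $A$, let $L>4A$, and put
\[
K_A=\max\Big\{1,\ \max_{[-2A,2A]^2}\lambda,\ \max_{|s|\le A}\lambda(s,2A)^{-1},\ \max_{|s|\le A}\lambda(s,-2A)^{-1}\Big\}.
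\]
By Lemma~\ref{lmmAlg}, this is a fixed finite functional of $G$ on $[-2A,2A]$. So $K_A$ is tight as $L\to\infty$, by Theorem~\ref{thrG}.

Let $s,s'\in[-A,A]$. On $[2A,L-2A]$, the ratio $\lambda(s,t)/\lambda(s',t)$ is an affine function of $\cot\pi\big(\phi(t/L)-\phi(s'/L)\big)$, so it is monotone in $t$. It therefore lies between its values at the endpoints $t=\pm2A$, and these belong to $[K_A^{-2},K_A^2]$. For $t\in[-2A,2A]$, both $\lambda(s,t)$ and $\lambda(s',t)$ are at most $K_A$. In both cases,
\[
|D(s,t)-D(s',t)|\le4\log(1+K_A).
\]
Similarly, $|d_Y(s,t)-d_Y(s',t)|\le d_Y(s,s')\le2K_A'$, where $K_A'$ is the maximum of $Y$ on $[0,A]\cup[L-A,L]$. The variable $K_A'$ is tight, since $Y$ is the norm of a three-dimensional bridge.

Replace each argument that lies in $[-A,A]$ by $A$, and apply \eqref{eqBulk}. On $\Omega_A$, outside an event of probability $o(1)$, we get
\[
\err\le2\log\log L+C+8\log(1+K_A)+4K_A' .
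\]
Together with \eqref{eqOmega}, this proves part 1. The convergence in law follows on dividing by $\sigma$. \qed

\subsection{Proof of Theorem~\ref{thrJumps}}

We realise the couplings for different $\sigma$ on one probability space, with the same $\ee$. With high probability $\err\le\log\sigma$. Every sequence $\sigma\to\infty$ has a subsequence along which this inequality almost surely holds eventually. So we may fix $\ee$, assume $\err\le\log\sigma$, and argue deterministically for large $\sigma$.

Write $d=d_\ee$ and $E=\log\sigma\ge2$. If $\sigma d(s,t)\ge2E$, then $D_\phi(s,t)\ge2$, and hence $\sigma^2\Lambda(s,t)\ge1$. The definition of $D_\phi$ therefore gives
\begin{equation}\label{eqLogLambda}
\begin{aligned}
2\log\Lambda(s,t)&\le\sigma d(s,t)+O(E)&&\text{for all }s,t,\\
2\log\Lambda(s,t)&=\sigma d(s,t)+O(E)&&\text{if }\sigma d(s,t)\ge2E .
\end{aligned}
\end{equation}

\begin{lmm}\label{lmmGauge}
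Let $a,b,c\in\T$ satisfy $d(a,b)=d(a,c)+d(c,b)$ and $\sigma d(b,c)\ge4E$. Let $\psi$ be a representative with $\psi(b)-\psi(a)=p\in(0,1)$ and $|\log\psi'(a)+\sigma d(a,c)|\le KE$. Then
\[
\sup_{t\in\T}|\log\psi'(t)+\sigma d(c,t)|\le C(K,p)\,E .
\]
\end{lmm}

\begin{proof}
By \eqref{eqLambda} and \eqref{eqLogLambda}, $\log\psi'(a)+\log\psi'(b)=-\sigma d(a,b)+O(E)$. Hence $\log\psi'(b)=-\sigma d(b,c)+O(E)$. Now \eqref{eqTwoPoint} gives
\[
-\log\psi'(t)=\max_{v\in\{a,b\}}\big(2\log\Lambda(v,t)-\sigma d(v,c)\big)+O(E).
\]
By \eqref{eqLogLambda} and the triangle inequality, the right-hand side is at most $\sigma d(c,t)+O(E)$.

For the reverse inequality, suppose first that $\sigma d(c,t)\ge2E$. By \eqref{eqFour}, some $v\in\{a,b\}$ satisfies $d(v,t)=d(v,c)+d(c,t)$. By \eqref{eqLogLambda}, the term for this $v$ equals $\sigma d(c,t)+O(E)$. If instead $\sigma d(c,t)<2E$, then $\sigma d(b,t)\ge2E$, and the term for $v=b$ is $O(E)$.
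\end{proof}

\noindent\textbf{Part 3.} Apply Lemma~\ref{lmmGauge} to $\Phi$ with $a=c=0$ and $b=1/2$.

\medskip\noindent\textbf{Part 2.} Almost surely, the minimum $m$ of $\ee$ on $[u_2,u_3]$ is attained at a unique point $t_2$, which is interior. Let $t_1$ be the last time before $u_2$, and $t_3$ the first time after $u_3$, at which $\ee=m$. Then $\{t_1,t_2,t_3\}$ is a class.

Put $u_1=0$ and $c=t_1$. From the definition of $d$, we have $d(u_i,c)>0$ and $d(u_i,u_j)=d(u_i,c)+d(c,u_j)$ for $i\neq j$. The values $\psi(u_i)$ are fixed, so \eqref{eqLambda} and \eqref{eqLogLambda} give
\[
-\log\psi'(u_1)=\log\frac{\Lambda(u_1,u_2)\Lambda(u_1,u_3)}{\Lambda(u_2,u_3)}+O(1)=\sigma d(u_1,c)+O(E).
\]
Lemma~\ref{lmmGauge} with $a=u_1$ and $b=u_2$ yields the estimate on $\log\psi'$. In particular, $\psi'\to0$ uniformly outside any neighbourhood of $\{t_1,t_2,t_3\}$. The arc between consecutive $u_i$ that contains $t_i$ has mass $p_i$. Hence $\psi'(t)\d t\to\sum_ip_i\delta_{t_i}$.

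It remains to compute the law of $(t_1,t_2,t_3)$. Put $x=\ee(u_2)$ and $y=\ee(u_3)$. Combine \eqref{eqExc} with the joint law of the minimum of Brownian motion, the time at which it is attained, and the endpoint \cite[Section~2.8]{KS}. This shows that $(x,y,m,t_2)$ has density
\[
\frac2{N_1^0}\,q_{u_2}(x)\,q_{t_2-u_2}(x-m)\,q_{u_3-t_2}(y-m)\,q_{1-u_3}(y),\qquad m>0 .
\]
Given these variables, $\ee(u_2-\cdot)$ and $\ee(u_3+\cdot)$ are independent Brownian motions conditioned to first hit $0$ at times $u_2$ and $1-u_3$. Split each of them at its first visit to $m$. This replaces $q_{u_2}(x)$ by $q_{u_2-t_1}(x-m)\,q_{t_1}(m)\d t_1$, and $q_{1-u_3}(y)$ by $q_{t_3-u_3}(y-m)\,q_{1-t_3}(m)\d t_3$. Integrating over $x$, $y$ and $m$ gives
\[
2\,N^0_{t_2-t_1}N^0_{t_3-t_2}N^0_{1+t_1-t_3}\big/N^0_1,
\]
which is \eqref{eqDensity}.

\medskip\noindent\textbf{Part 1.} The space of probability measures on $\T$ is compact. So it suffices to prove two inclusions.

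First we show that every subsequential limit $\mu$ of measures $\psi_\sigma'(t)\d t$, where the $\psi_\sigma$ are arbitrary representatives, belongs to $\mathcal R(\ee)$. Let $c_\sigma$ be a maximum point of $\psi_\sigma'$, so that $\psi_\sigma'(c_\sigma)\ge1$. By \eqref{eqLambda} and \eqref{eqLogLambda},
\[
\psi_\sigma'(t)\le\Lambda(c_\sigma,t)^{-2}=e^{-\sigma d(c_\sigma,t)+O(E)}\qquad\text{whenever }\sigma d(c_\sigma,t)\ge2E .
\]
Along a further subsequence $c_\sigma\to c$. Then $\psi_\sigma'\to0$ locally uniformly on $\{t:d(c,t)>0\}$, so $\mu$ is carried by the class of $c$.

Conversely, we show that every $\mu\in\mathcal R(\ee)$ is a limit of elements of $\mathcal R(\phi)$. The set of such limits is closed, so we may assume that $\mu$ charges every point of its class. There are three cases.
\begin{itemize}
\item \emph{One point.} Every Dirac mass belongs to $\mathcal R(\phi)$, because M\"obius maps can send an arbitrarily small arc onto almost the whole circle.
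\item \emph{Two points $t_1<t_2$.} Both lie in $(0,1)$, since $\ee>0$ there. Choose $b\in(t_1,t_2)$, and take the representative with $\psi(0)=0$, $\psi(b)=\mu\{t_1\}$ and $\psi'(0)=e^{-\sigma d(0,t_1)}$. Lemma~\ref{lmmGauge} applies with $a=0$ and $c=t_1$. As in part 2, it gives $\psi'(t)\d t\to\mu$.
\item \emph{Three points $t_1<t_2<t_3$.} Choose $u_2\in(t_1,t_2)$ and $u_3\in(t_2,t_3)$, and apply the deterministic argument of part 2 with $p_i=\mu\{t_i\}$.
\end{itemize}
This completes the proof. \qed

\end{document}
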